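\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\af}{\mathfrak a}
\newcommand{\mf}{\mathfrak m}
\newcommand{\kk}{\mathsf k}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Existence of Toroidal Alfv\'en Eigenmodes in Thin Tokamaks}
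\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the existence of toroidal Alfv\'en eigenmodes for the full linearized equations of ideal magnetohydrodynamics in a pressureless tokamak of large aspect ratio. Bending the plasma column into a torus opens a gap in the Alfv\'en continuum. After rescaling, the eigenvalues in the gap converge with multiplicity to the roots of an explicit dispersion relation. If one resonant surface produces the gap, there is exactly one root unless a certain angle vanishes. If $N\ge2$ surfaces produce it, there are between $1$ and $N$ roots.
\end{abstract}

\section{Introduction}

Small oscillations of a perfectly conducting plasma about a static equilibrium are governed by the force operator of ideal magnetohydrodynamics (MHD) \cite{BFKK}. This operator is self-adjoint, but its resolvent is not compact: each magnetic surface has its own Alfv\'en frequencies, and together they form a continuous spectrum (see \cite{Lifschitz,Freidberg}). Waves in the continuum lose their coherence, whereas a positive eigenvalue gives an oscillation that is never damped. The best known oscillations of this kind in a tokamak are the toroidal Alfv\'en eigenmodes (TAEs). They are driven by fast ions \cite{FuVanDam}, they have been observed in experiments \cite{Wong,HeidbrinkEtAl}, and they are a major concern for the confinement of fusion alpha particles \cite{Heidbrink}.

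The mathematical theory in toroidal geometry has concentrated on the essential spectrum. The equations of the continuum were derived in \cite{Goedbloed,Pao}, and the essential spectrum was studied by Hameiri \cite{Hameiri}. For a two-dimensional model of a toroidal plasma, its band structure was conjectured by Descloux and Geymonat \cite{DesclouxGeymonat} and proved by Faierman, Mennicken, and M\"oller \cite{FMM}. For equilibria with a translational symmetry, Raikov \cite{Raikov} described the essential spectrum and the accumulation of eigenvalues.

For tori of large aspect ratio, Kieras and Tataronis \cite{KierasTataronis} found by perturbation theory that the coupling of neighboring poloidal harmonics opens gaps in the continuum. Cheng, Chen, and Chance \cite{ChengChenChance} and Cheng and Chance \cite{ChengChance} predicted discrete eigenvalues inside these gaps, which are the TAEs. A boundary layer theory for them was developed by Berk et al.\ \cite{BVGL} and Rosenbluth et al.\ \cite{RBVL} (see also \cite{ZoncaChen}). These works rely on reduced equations, formal matching, or numerical computation. To our knowledge, it has not been proved for any tokamak equilibrium that the force operator has such an eigenvalue.

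We give a proof for force-free equilibria with zero pressure, a circular conducting wall, and a small inverse aspect ratio $\eps$. We keep all poloidal harmonics, the compressional waves, and the equilibrium current. Regular perturbation theory does not apply, because a TAE does not continue an eigenvalue of the straight cylinder. It emerges from a point inside the continuum, and its kinetic energy concentrates in layers of width $\eps$.

Fix a toroidal mode number, and suppose that a frequency meets the continuum of the cylinder only at $N$ crossings of neighboring branches. Under a nondegeneracy condition, Theorem~\ref{thm:main} shows that the rescaled spectrum near this frequency converges to $(\RR\setminus(-\gamma,\gamma))\cup Z$. Here $\gamma>0$ is explicit, and the finite set $Z\subset(-\gamma,\gamma)$ consists of limits of simple isolated eigenvalues. If $N\ge2$, then $Z$ has between $1$ and $N$ points. If $N=1$, it has one point unless a certain angle is zero. Theorem~\ref{thm:examples} verifies all the conditions for two classes of profiles, which gives existence without any spectral assumption. The first class contains the standard example with constant density and safety factor $1+r^2$. We do not treat positive pressure or closed gaps, and we do not count eigenvalues whose rescaled values tend to $\pm\gamma$.

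The proof rests on an energy norm that is adapted to each poloidal harmonic. In this norm, the force operator lies within $O(\eps^{1/2})$ of a direct sum of invertible blocks and one finite system of ordinary differential equations, whose inverse is $O(|\log\eps|)$ away from $Z$. We pass to the limit in this system with a quasi-derivative substitution of the type used in \cite{AEZ}. The limiting jump conditions are those of the formal theories \cite{ChengChance,BVGL,RBVL}, and we claim no novelty for them. We write them as rotations of the plane, so that the eigenvalues can be counted with a Pr\"ufer angle.

Section~\ref{sec:prelim} introduces the force operator and the equilibria, and section~\ref{sec:representation} reduces the operator to the finite system. The thin-torus limit of this system is found in section~\ref{sec:layer}. We prove the spectral limit in section~\ref{sec:limit} and treat the two classes of profiles in section~\ref{sec:examples}. The equilibria are constructed in Appendix~\ref{app:flux}.

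\section{Preliminary}
\label{sec:prelim}

\subsection{The force operator}

Let $\Omega\subset\RR^3$ be a smooth bounded domain with outward normal $\nu$. A pressureless equilibrium consists of a smooth density $\rho>0$ and a smooth nonvanishing field $B$ with
\[
\curl B=\mu B,\qquad \operatorname{div}B=0,\qquad B\cdot\nu=0\ \text{ on }\partial\Omega,
\]
for a function $\mu$, which then satisfies $B\cdot\nabla\mu=0$. The linearized ideal MHD equations for the displacement $\xi$ are \cite{BFKK,Freidberg}
\begin{equation}\label{mhd}
\rho\,\partial_t^2\xi=(\curl Q-\mu Q)\times B,\qquad Q=\curl(\xi\times B),\qquad \xi\cdot\nu=0\ \text{ on }\partial\Omega .
\end{equation}
The component of $\xi$ along $B$ feels no force and does not affect $Q$, so we take $\xi\cdot B=0$. In terms of $A=\xi\times B$, the potential energy and the squared norm $\int\rho|\xi|^2$ are
\begin{equation}\label{energies}
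\int_\Omega\bigl(|\curl A|^2-\mu\,\overline A\cdot\curl A\bigr)
\qquad\text{and}\qquad
\int_\Omega\frac{\rho|A|^2}{|B|^2}.
\end{equation}
The first form is closed and bounded below on $\{A\in H_0(\curl;\Omega):A\cdot B=0\}$. It is Hermitian, since the cross product of two admissible fields is parallel to $B$ and hence orthogonal to $\nabla\mu$. The force operator is the self-adjoint operator defined by the pair \eqref{energies}. An eigenvalue $\omega^2>0$ with eigenfunction $\xi$ gives the time-periodic solution $e^{i\omega t}\xi$ of \eqref{mhd}.

\subsection{Equilibria and flux coordinates}

Let $\DD$ be the unit disk and $h=1+\eps x$. The solid torus with minor radius $1$ and major radius $1/\eps$ is $\DD\times(\RR/2\pi\ZZ)$ with the metric $dx^2+dy^2+\eps^{-2}h^2d\varphi^2$, oriented by $dx\wedge dy\wedge d\varphi$.

We fix two smooth positive functions of $r^2\in[0,1]$, the safety factor $q(r)$ and the density $\rho(r)$, and set $\iota=1/q$. Let $\psi_0(r)=\int_0^rs\iota(s)\,ds$, and choose a smooth function $J$ on $\RR$ with $J(\psi_0)=\Delta\psi_0=2\iota+r\iota'$. The Grad--Shafranov problem is
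\begin{equation}\label{GS}
\Delta\psi-\eps h^{-1}\partial_x\psi=J(\psi)\ \text{ in }\DD,\qquad \psi(0)=0,\qquad \psi\ \text{ is constant on }\partial\DD .
\end{equation}
Given a solution, we put $F=(1-2\eps^2\int_0^\psi J)^{1/2}$ and
\begin{equation}\label{field}
B=\frac{\eps F}{h^2}(\partial_\varphi+Y),\qquad Y=\frac hF\bigl(\partial_x\psi\,\partial_y-\partial_y\psi\,\partial_x\bigr).
\end{equation}
Direct computation shows that $B$ is an equilibrium with $\mu=\eps J(\psi)/F$ and $|B|^2=h^{-2}(F^2+\eps^2|\nabla\psi|^2)$. The Shafranov shift $S$ is defined by
\[
S'(r)=\frac{q(r)^2}{r^3}\int_0^r\frac{s^3}{q(s)^2}\,ds,\qquad S(1)=0 .
\]

\begin{lemma}\label{lem:flux}
For small $|\eps|$, problem \eqref{GS} has a smooth family of solutions $\psi_\eps$ starting at $\psi_0$. There is a smooth family of diffeomorphisms of $\overline\DD$, starting at the identity, such that in the resulting polar coordinates $(r,\theta)$
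\[
\psi_\eps=\psi_\eps(r),\qquad h^{-1}dx\,dy=\beta_\eps(r)\,r\,dr\,d\theta,\qquad Y=\iota_\eps(r)\,\partial_\theta .
\]
The three radial functions $\psi_\eps,\beta_\eps,\iota_\eps$ are smooth on $\overline\DD$ and even in $\eps$, with $\beta_0=1$ and $\iota_0=\iota$. For $r>0$,
\begin{equation}\label{metric}
h=1+\eps r\cos\theta+O(\eps^2),\qquad |\nabla r|^2=1+2\eps S'(r)\cos\theta+O(\eps^2).
\end{equation}
\end{lemma}

See Appendix~\ref{app:flux} for the proof. From now on, $(r,\theta)$ are these flux coordinates, and the density of the plasma is $\rho(r)$. We fix an integer $n\ge1$ and denote by $\Lcal_\eps$ the force operator of \eqref{field} on the reducing subspace of fields proportional to $e^{in\varphi}$.

\section{Fourier representation of the force operator}
\label{sec:representation}

\subsection{Reduction to the cross-section}

We regard $A$ as a one-form. By \eqref{field}, the constraint $A\cdot B=0$ means that
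\[
A=e^{in\varphi}\bigl(v-v(Y)\,d\varphi\bigr)
\]
for a one-form $v$ on $\DD$. With $Kv=inv+d(v(Y))$, we have
\[
dA=e^{in\varphi}(dv+d\varphi\wedge Kv),\qquad
\overline A\wedge dA=-\bigl(\overline v\wedge Kv+\overline{v(Y)}\,dv\bigr)\wedge d\varphi .
\]
Hence the forms \eqref{energies} equal $4\pi^2\eps\,\af_\eps[v]$ and $4\pi^2\eps^{-1}\mf_\eps[v]$, where
\begin{align}
\af_\eps[v]&=\frac1{2\pi}\int_\DD\Bigl(\frac{h|dv|^2}{\eps^2}+\frac{|Kv|^2}{h}\Bigr)dx\,dy
+\frac1{2\pi}\int_\DD\frac{J(\psi_\eps)}{F}\bigl(\overline v\wedge Kv+\overline{v(Y)}\,dv\bigr),\label{a_form}\\
\mf_\eps[v]&=\frac1{2\pi}\int_\DD\rho h^3\,\frac{|v|^2+\eps^2h^{-2}|v(Y)|^2}{F^2+\eps^2|\nabla\psi_\eps|^2}\,dx\,dy .\label{m_form}
\end{align}
Thus $\eps^{-2}\Lcal_\eps$ is unitarily equivalent to the operator defined by $(\af_\eps,\mf_\eps)$.

A field belongs to $H_0(\curl)$ exactly when its extension by zero belongs to $H(\curl)$. Since $Y=\iota_\eps\partial_\theta$, the form domain is therefore
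\[
\Vcal=\{v\in H_0(\curl;\DD):v(\partial_\theta)\in H^1_0(\DD)\},
\]
which does not depend on $\eps$ in the flux coordinates. We use the flat metric $dr^2+r^2d\theta^2$ to define norms, and $\|\cdot\|$ is the $L^2$ norm for the measure $r\,dr\,d\theta/2\pi$. Write $v=d\phi+w$, with $\phi\in H^1_0(\DD)$ and $w$ divergence free. Then $w$ has zero tangential trace, so $w\in H^1$ and $\|w\|_{H^1}\le C\|dw\|$ (see \cite[Ch.~I, \S3]{GiraultRaviart}). In particular, $w(\partial_\theta)\in H^1_0$. It follows that $\Vcal=dX\oplus\Wcal$, where $\Wcal$ is the space of such $w$ and
\[
X=\{\phi\in H^1_0(\DD):\partial_\theta\phi\in H^1_0(\DD)\},\qquad \|\phi\|_X^2=\|\phi\|_{H^1}^2+\|\partial_\theta\phi\|_{H^1}^2 .
\]

\subsection{Poloidal harmonics}

We expand $\phi=\sum_mu_m(r)e^{-im\theta}$ and set
\[
k_m=n-m\iota,\qquad \kk=n-i\iota\partial_\theta,
\]
so that $\kk$ multiplies the $m$th harmonic by $k_m$. Since $K\,d\phi=d(in\phi+\iota_\eps\partial_\theta\phi)$ and $d\,d\phi=0$, the forms at $\eps=0$ are well defined on $dX$. For one harmonic, integration by parts turns the two integrals in \eqref{a_form} into
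\[
\int_0^1\Bigl(rk_m^2|u_m'|^2+\Bigl(\frac{m^2k_m^2}{r}-k_m(rk_m')'\Bigr)|u_m|^2\Bigr)dr
\quad\text{and}\quad
-\int_0^1mk_m(2\iota+r\iota')'|u_m|^2dr .
\]
The terms with $\iota''$ cancel, and we obtain the familiar cylindrical forms
\begin{align*}
\af_0[\phi]&=\sum_m\int_0^1\Bigl(rk_m^2|u_m'|^2+\Bigl(\frac{m^2k_m^2}{r}+(k_m^2)'\Bigr)|u_m|^2\Bigr)dr,\\
\mf_0[\phi]&=\sum_m\int_0^1\rho\Bigl(r|u_m'|^2+\frac{m^2}{r}|u_m|^2\Bigr)dr .
\end{align*}
For a fixed $\lambda_0>0$, the Euler equations of $\af_0-\lambda_0\mf_0$ are
\begin{equation}\label{outer}
(P_mu')'=V_mu,\qquad D_m=k_m^2-\lambda_0\rho,\quad P_m=rD_m,\quad V_m=\frac{m^2D_m}{r}+(k_m^2)' .
\end{equation}
They are singular at the zeros of $D_m$, where $\lambda_0$ meets the $m$th branch $k_m^2/\rho$ of the Alfv\'en continuum. Throughout sections~\ref{sec:representation}--\ref{sec:limit}, we make two assumptions.

\begin{itemize}
\item[(H1)] There are $N\ge1$, radii $0<r_1<\dots<r_N<1$, and integers $m_j=m_0+j$ $(0\le j\le N)$ such that
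\[
D_{m_{j-1}}(r_j)=D_{m_j}(r_j)=0,\qquad D_{m_{j-1}}'(r_j)>0>D_{m_j}'(r_j)\qquad(1\le j\le N),
\]
and the functions $D_m$, $m\in\ZZ$, have no other zeros in $[0,1]$.
\item[(H2)] For every $m$ and every component $I$ of $\{r\in[0,1]:D_m(r)>0\}$, the only bounded solution of \eqref{outer} on $I$, subject to $u(1)=0$ if $1\in I$, is zero.
\end{itemize}

Condition (H1) is the usual requirement that the gap be open across the whole plasma, and (H2) is a nondegeneracy condition on the straight cylinder. By (H1),
\begin{equation}\label{crossing}
k_{m_{j-1}}(r_j)=-k_{m_j}(r_j)=\tfrac12\iota(r_j)=\sqrt{\lambda_0\rho(r_j)},\qquad nq(r_j)=m_j-\tfrac12 .
\end{equation}
We call $m_0,\dots,m_N$ the resonant harmonics. For any other $m$, we have $D_m(r_1)>0$ by \eqref{crossing}. Hence $D_m$ is comparable to $1+m^2$ on $[0,1]$, uniformly in such $m$. We set
\begin{equation}\label{constants}
\begin{gathered}
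a_j=P_{m_{j-1}}'(r_j),\quad b_j=-P_{m_j}'(r_j),\quad \kappa_j=\lambda_0r_j\rho(r_j),\quad c_j=2\bigl(r_j+S'(r_j)\bigr),\\
\gamma_j=\frac{2\sqrt{a_jb_j}}{a_j+b_j}\,c_j,\qquad \gamma=\min_j\gamma_j .
\end{gathered}
\end{equation}
All these numbers are positive.

We fix $\delta>0$ so small that the intervals $I_j=(r_j-\delta,r_j+\delta)$ are disjoint and lie in $(2\delta,1-\delta)$. Since $D_m(0)\ne0$, Poincar\'e's inequality allows us to require also the following: on each resonant harmonic, one of the forms $\pm(\af_0-\lambda_0\mf_0)$ is coercive on $H^1_0(\{r<\delta\})$.

\subsection{Uniform approximation by a finite system}

The spectral parameter is rescaled as $\lambda=\lambda_0(1+\eps g)$. The letter $C$ stands for constants that may depend on $q,\rho,n$ and on a compact range of $g$, but not on $\eps$ or $m$.

For $v=d\phi+w$, we define the model forms
\[
\af^\circ[v]=\frac{\|dw\|^2}{\eps^2}+\af_0[\phi]-2\eps\sum_{j=1}^N\kappa_jc_j\operatorname{Re}\int_{I_j}u_{m_{j-1}}'\overline{u_{m_j}'}\,dr,
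\qquad
\mf^\circ[v]=\|w\|^2+\mf_0[\phi].
\]
For small $\eps$, the form $\af^\circ+C\mf^\circ$ is coercive on $\Vcal$ when $C$ is large, so this pair also defines a self-adjoint operator. We equip $\Vcal$ with the norm
\[
\|v\|_\eps^2=\frac{\|dw\|^2}{\eps^2}+\sum_m\int_0^1\Bigl((|D_m|+\eps)|u_m'|^2+(1+m^2)\Bigl(1+\frac{m^2}{r^2}\Bigr)|u_m|^2\Bigr)r\,dr,
\]
and its antidual $\Vcal^*$ with the dual norm. Note that
\begin{equation}\label{norms}
\|\phi\|_X\le C\eps^{-1/2}\|v\|_\eps,\qquad \|w\|_{H^1}\le C\eps\|v\|_\eps .
\end{equation}
Let $T(g),T^\circ(g),M,M^\circ:\Vcal\to\Vcal^*$ be the operators of the forms $\af_\eps-\lambda\mf_\eps$, $\af^\circ-\lambda\mf^\circ$, $\mf_\eps$, and $\mf^\circ$, respectively.

\begin{prop}\label{prop:approx}
We have $\|T(g)-T^\circ(g)\|\le C\eps^{1/2}$, uniformly for $g$ in bounded subsets of $\mathbb C$.
\end{prop}

\begin{proof}
We evaluate the sesquilinear forms on $v=d\phi+w$ and $\tilde v=d\tilde\phi+\tilde w$ with $\|v\|_\eps=\|\tilde v\|_\eps=1$. The term of \eqref{a_form} with the factor $\eps^{-2}$ equals $\eps^{-2}\langle dw,d\tilde w\rangle+O(\eps)$. Every other term of \eqref{a_form} and \eqref{m_form} is bounded for the norm $\|\phi\|_X+\|w\|_{H^1}$. By \eqref{norms}, the parts of these terms that contain $w$ or $\tilde w$ are $O(\eps^{1/2})$, and so is $\langle w,\tilde w\rangle$. It remains to treat $v=d\phi$ and $\tilde v=d\tilde\phi$.

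In the flux coordinates, the inner product of one-forms induced by $dx^2+dy^2$ is $\langle\cdot,\cdot\rangle+\eps\langle\cdot,\cdot\rangle_1+O(\eps^2)$, with smooth coefficients on $\overline\DD$. By Lemma~\ref{lem:flux}, the only terms of first order in $\eps$ come from this expansion and from the factor $h^4$ in $h^3dx\,dy=h^4\beta_\eps r\,dr\,d\theta$. Hence the difference between $\af_\eps-\lambda\mf_\eps$ and $\af_0-\lambda\mf_0$ is
\begin{equation}\label{first_order}
\frac{\eps}{2\pi}\int_\DD\Bigl(\langle d\kk\phi,d\kk\tilde\phi\rangle_1-\lambda_0\rho\bigl(\langle d\phi,d\tilde\phi\rangle_1+4r\cos\theta\,\langle d\phi,d\tilde\phi\rangle\bigr)\Bigr)r\,dr\,d\theta,
\end{equation}
up to an error $C\eps^2\|\phi\|_X\|\tilde\phi\|_X\le C\eps$.

We single out the singular part of $\partial_r\phi$,
\[
\sigma=\sum_j\mathbf 1_{I_j}(r)\bigl(u_{m_{j-1}}'e^{-im_{j-1}\theta}+u_{m_j}'e^{-im_j\theta}\bigr),
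\]
and define $\tilde\sigma$ likewise. The definition of the norm and (H1) give
\begin{gather*}
\|d\phi-\sigma\,dr\|+\|d\kk\phi-(\kk\sigma)\,dr\|\le C,\qquad \|\sigma\|+\|\kk\sigma\|\le C\eps^{-1/2},\\
\int_{I_j}|r-r_j|\bigl(|u_{m_{j-1}}'|^2+|u_{m_j}'|^2\bigr)dr\le C .
\end{gather*}
By the first line, we may replace $d\phi$ and $d\kk\phi$ in \eqref{first_order} by $\sigma\,dr$ and $(\kk\sigma)\,dr$, and similarly for $\tilde\phi$, with an error $O(\eps^{1/2})$. By \eqref{metric}, $\langle dr,dr\rangle_1=2S'\cos\theta$. The integration in $\theta$ therefore leaves only
\[
\eps\sum_j\int_{I_j}r\bigl(S'k_{m_{j-1}}k_{m_j}-\lambda_0\rho(S'+2r)\bigr)\bigl(u_{m_{j-1}}'\overline{\tilde u_{m_j}'}+u_{m_j}'\overline{\tilde u_{m_{j-1}}'}\bigr)dr .
\]
By the second line, freezing the coefficient at $r_j$ costs $O(\eps)$. Its value there is $-\kappa_jc_j$ by \eqref{crossing}, which gives the coupling term of $\af^\circ$.
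\end{proof}

The operator $T^\circ(g)$ is the direct sum of a block on $\Wcal$, one block for each nonresonant harmonic, and a block acting on $u=(u_{m_0},\dots,u_{m_N})$. The last one has the form $\int_0^1(\langle\bP_\eps u',u'\rangle+\langle\bV_\eps u,u\rangle)\,dr$, where
\begin{equation}\label{system}
\bP_\eps=\diag\bigl(P_m-\eps g\lambda_0r\rho\bigr)-\eps\sum_j\kappa_jc_j\mathbf 1_{I_j}E_j,\qquad
\bV_\eps=\diag\Bigl(V_m-\eps g\lambda_0\frac{m^2\rho}{r}\Bigr).
\end{equation}
Here $E_j$ has the entry $1$ in the positions $(m_{j-1},m_j)$ and $(m_j,m_{j-1})$, and zeros elsewhere.

\section{Layer asymptotics in the thin-torus limit}
\label{sec:layer}

We repeatedly use the following substitution (compare \cite{AEZ}). If $G'=P^{-1}$, then the system $u'=P^{-1}p$, $p'=Vu$ becomes, for $y=u-Gp$,
\begin{equation}\label{regularized}
y'=-GV(y+Gp),\qquad p'=V(y+Gp).
\end{equation}
When $V$ is bounded and $G$ is square integrable, the coefficients of \eqref{regularized} are integrable, even if $P^{-1}$ is not.

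\subsection{Outer solutions}

Let $D_m(r_j)=0$, and let $u$ solve \eqref{outer} on one side of $r_j$, with flux $p=P_mu'$. In this case $G$ has a logarithmic singularity. By \eqref{regularized}, $p$ has a limit $p_*$ at $r_j$, with $p-p_*=O(s|\log s|)$ for $s=|r-r_j|$, and $u-p_*\log s/P_m'(r_j)$ has a limit as well. These two limits can be prescribed freely and determine $u$. The solution is bounded near $r_j$ exactly when $p_*=0$.

An \emph{outer solution} for the harmonic $m$ is a solution of \eqref{outer} away from the zeros of $D_m$ that is bounded near $0$, vanishes at $1$, and has a continuous flux. Its jump at a zero $r_j$ is
\[
[u]_j=\lim_{s\downarrow0}\bigl(u(r_j+s)-u(r_j-s)\bigr).
\]
To outer solutions $u_{m_{j-1}}$ and $u_{m_j}$ we attach the vectors
\[
z_j^-=\Bigl(\sqrt{\tfrac{\pi}{a_j}}\;p_{m_{j-1}}(r_j),\ -\sqrt{\tfrac{a_j}{\pi}}\;[u_{m_{j-1}}]_j\Bigr),\qquad
z_j^+=\Bigl(\sqrt{\tfrac{\pi}{b_j}}\;p_{m_j}(r_j),\ \sqrt{\tfrac{b_j}{\pi}}\;[u_{m_j}]_j\Bigr).
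\]
Since the equations are real, it suffices to describe real solutions.

\begin{lemma}\label{lem:outer}
The outer solutions for $m_0$ are determined by $z_1^-$, which ranges over a line $\RR\zeta_0\subset\RR^2$. Those for $m_N$ are determined by $z_N^+$, which ranges over a line $\RR\zeta_N$. For $0<j<N$, the outer solutions for $m_j$ are determined by $z_j^+$, which is arbitrary, and $z_{j+1}^-=\Lambda_jz_j^+$ for a matrix $\Lambda_j\in SL(2,\RR)$.
\end{lemma}

\begin{proof}
Let $0<j<N$. By (H1), $D_{m_j}$ is negative on $(r_j,r_{j+1})$ and positive on the two intervals outside. On each of the latter, the boundary condition leaves a one-dimensional space of solutions. By (H2), a nonzero element of this space has nonzero flux at the singular endpoint. Hence every solution on $(r_j,r_{j+1})$ extends uniquely to an outer solution, and the outer solutions form a two-dimensional space.

If $z_j^+=0$, then $u=0$ on $(0,r_j)$ by (H2). Both limits from the right at $r_j$ then vanish, so $u=0$ on $(r_j,r_{j+1})$ and thus everywhere. Therefore $u\mapsto z_j^+$ is an isomorphism, and $\Lambda_j$ is well defined.

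For two outer solutions, the Wronskian $u\tilde p-p\tilde u$ is piecewise constant and vanishes near $0$ and $1$. Its jump at a zero $r_i$ of $D_{m_j}$ is $[u]_i\tilde p(r_i)-p(r_i)[\tilde u]_i$. The two jumps add up to zero, which means that $\det(z_j^+,\tilde z_j^+)=\det(z_{j+1}^-,\tilde z_{j+1}^-)$. Hence $\det\Lambda_j=1$.

For $m_0$ and $m_N$, there is one positive and one negative interval. The boundary condition leaves a one-dimensional space on the negative interval, and the same argument applies.
\end{proof}

\subsection{The dispersion relation}

Near $r_j$, the $2\times2$ block of $\bP_\eps$ for the harmonics $m_{j-1},m_j$ is approximately $\eps\Pi_j((r-r_j)/\eps)$, where
\[
\Pi_j(t)=\begin{pmatrix}a_jt-\kappa_jg&-\kappa_jc_j\\-\kappa_jc_j&-b_jt-\kappa_jg\end{pmatrix}.
\]
With $\tau=t+(a_j-b_j)\kappa_jg/(2a_jb_j)$, we have
\begin{equation}\label{det}
\det\Pi_j(t)=-a_jb_j\tau^2-\kappa_j^2c_j^2\bigl(1-g^2/\gamma_j^2\bigr).
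\end{equation}
Thus $\Pi_j(t)$ is invertible for all real $t$ if $g\in(-\gamma,\gamma)$. The same is true for nonreal $g$, since $\Pi_j(t)+\kappa_jg$ is real and symmetric. For $g$ in compact subsets of the complex disk $\{|g|<\gamma\}$, it follows that
\begin{equation}\label{Pi_inverse}
\Pi_j(t)^{-1}=\frac{t}{1+t^2}\diag\Bigl(\frac1{a_j},-\frac1{b_j}\Bigr)+O\Bigl(\frac1{1+t^2}\Bigr).
\end{equation}
Let $\Gamma_j(g)=\lim_{L\to\infty}\int_{-L}^L\Pi_j(t)^{-1}dt$. For real $g$, we write
\[
g=-\gamma_j\cos\alpha_j,\qquad \alpha_j=\alpha_j(g)\in(0,\pi).
\]
The diagonal entries of $\Pi_j$ are then $a_j\tau+\kappa_jc_j\sqrt{a_j/b_j}\cos\alpha_j$ and $-b_j\tau+\kappa_jc_j\sqrt{b_j/a_j}\cos\alpha_j$. Integrating with \eqref{det}, we find
\begin{equation}\label{Gamma}
\Gamma_j(g)=-\frac{\pi}{\sin\alpha_j}\begin{pmatrix}a_j^{-1}\cos\alpha_j&(a_jb_j)^{-1/2}\\(a_jb_j)^{-1/2}&b_j^{-1}\cos\alpha_j\end{pmatrix}.
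\end{equation}

The \emph{limit problem} is to find outer solutions $u_{m_0},\dots,u_{m_N}$ with
\begin{equation}\label{jump}
\begin{pmatrix}[u_{m_{j-1}}]_j\\ [u_{m_j}]_j\end{pmatrix}=\Gamma_j(g)\,\mathbf p_j,\qquad
\mathbf p_j=\begin{pmatrix}p_{m_{j-1}}(r_j)\\ p_{m_j}(r_j)\end{pmatrix},\qquad 1\le j\le N .
\end{equation}
Let $R(\alpha)$ be the counterclockwise rotation of $\RR^2$ by $\alpha$. Solving \eqref{jump} for $z_j^+$ with \eqref{Gamma} shows that it is equivalent to
\begin{equation}\label{rotation}
z_j^+=-R(\alpha_j)z_j^- .
\end{equation}
Accordingly, we define $Z$ as the set of $g\in(-\gamma,\gamma)$ that satisfy the dispersion relation
\begin{equation}\label{dispersion}
R(\alpha_N)\Lambda_{N-1}R(\alpha_{N-1})\cdots\Lambda_1R(\alpha_1)\zeta_0\in\RR\zeta_N .
\end{equation}

\begin{prop}\label{prop:count}
For $g\in(-\gamma,\gamma)$, the solution space of the limit problem is one-dimensional if $g\in Z$ and trivial otherwise. Every nonzero solution has $\mathbf p_1\ne0$.

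If $N\ge2$, then $1\le\#Z\le N$. If $N=1$, let $\vartheta\in[0,\pi)$ be the angle with $R(\vartheta)\zeta_0\in\RR\zeta_1$. Then $Z=\{-\gamma\cos\vartheta\}$ if $\vartheta\ne0$, and $Z$ is empty if $\vartheta=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:outer} and \eqref{rotation}, a solution is determined by $z_1^-\in\RR\zeta_0$, and a nonzero one exists exactly when \eqref{dispersion} holds. If $\mathbf p_1=0$, then $z_1^-=0$ by \eqref{jump}. For $N=1$, relation \eqref{dispersion} reads $\alpha_1=\vartheta$.

Let $N\ge2$, and let $\Theta(\alpha_1,\dots,\alpha_N)$ be a continuous polar angle of the vector in \eqref{dispersion}, defined on $\RR^N$. A matrix in $SL(2,\RR)$ acts on polar angles by an increasing homeomorphism that commutes with the translation by $\pi$. Hence $\Theta$ is strictly increasing in each variable, and it increases by $\pi$ when one variable does. As $g$ runs from $-\gamma$ to $\gamma$, every $\alpha_j$ increases strictly, by at most $\pi$, and at least one of them increases by exactly $\pi$. The values of $\Theta$ therefore sweep monotonically through an open interval whose length lies in $(\pi,N\pi]$. Such an interval contains at least $1$ and at most $N$ points of $\arg\zeta_N+\pi\ZZ$.
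\end{proof}

\subsection{Convergence of the finite system}

On $[\delta,1]$, we set
\[
W=\diag(|D_m|+\eps),\qquad G_\eps(r)=\int_\delta^r\bP_\eps^{-1},\qquad \ell(r)=1+\bigl|\log\min_j|r-r_j|\bigr|,
\]
and $\bP_0=\diag(P_m)$, where $m$ runs over the resonant harmonics.

\begin{lemma}\label{lem:layer}
Let $g$ range over a compact subset of $\{|g|<\gamma\}$, and let $\eps$ be small. Then
\begin{equation}\label{layer_bounds}
|W^{1/2}\bP_\eps^{-1}W^{1/2}|\le C,\qquad |G_\eps|\le C\ell\qquad\text{on }[\delta,1].
\end{equation}
For $r\notin\{r_1,\dots,r_N\}$, the matrices $G_\eps(r)$ converge, uniformly in $g$, to a limit $G_0(r)$ with $G_0'=\bP_0^{-1}$. The jump $[G_0]_j$ equals $\Gamma_j(g)$ in the block of $m_{j-1},m_j$ and vanishes in the other entries.
\end{lemma}

\begin{proof}
On $I_j$, the matrix $\bP_\eps$ is the direct sum of a $2\times2$ block and a diagonal matrix with entries bounded away from zero. Outside the intervals $I_j$, it is a diagonal matrix of the latter kind. It suffices to study the $2\times2$ block, which we call $P$.

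Let $s=r-r_j$. By \eqref{system} and \eqref{Pi_inverse},
\[
P=\eps\Pi_j(s/\eps)+O\bigl(|s|(|s|+\eps)\bigr),\qquad |\eps^{-1}\Pi_j(s/\eps)^{-1}|\le\frac{C}{|s|+\eps}.
\]
For $|s|$ below a small constant, a Neumann series gives
\begin{equation}\label{P_inverse}
P^{-1}=\eps^{-1}\Pi_j(s/\eps)^{-1}+O(1).
\end{equation}
On the rest of $I_j$, both matrices in \eqref{P_inverse} are bounded. This proves the first bound in \eqref{layer_bounds}.

The bounded remainder in \eqref{P_inverse} converges for every $s\neq0$, so its primitive converges to a continuous function. By \eqref{Pi_inverse}, a primitive of the main term is
\[
\tfrac12\log(s^2+\eps^2)\diag(1/a_j,-1/b_j)+\int_{-\infty}^{s/\eps}\Bigl(\Pi_j(t)^{-1}-\frac{t}{1+t^2}\diag(1/a_j,-1/b_j)\Bigr)dt .
\]
This is bounded by $C\ell$ and tends to $\log|s|\diag(1/a_j,-1/b_j)+\mathbf 1_{\{s>0\}}\Gamma_j(g)$. The remaining assertions follow.
\end{proof}

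By the choice of $\delta$, the system $(\bP_\eps u')'=\bV_\eps u$ has a unique finite-energy solution on $(0,\delta)$ with a given value $u(\delta)$. Its flux at $\delta$ depends analytically on $\eps g$. We continue this solution to $[\delta,1]$ by \eqref{regularized} with $G=G_\eps$ and $V=\bV_\eps$, and we let $U_\eps(g)$ be the matrix of the map $u(\delta)\mapsto u(1)$. This definition also makes sense for $\eps=0$.

\begin{prop}\label{prop:transfer}
As $\eps\downarrow0$, the analytic matrix functions $U_\eps$ converge to $U_0$ locally uniformly in $\{|g|<\gamma\}$, and the corresponding solutions $(y,p)$ converge uniformly on $[\delta,1]$. For real $g$, the kernel of $U_0(g)$ corresponds to the solution space of the limit problem.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:layer}, the coefficients of \eqref{regularized} are bounded by the integrable function $C\ell^2$ and converge almost everywhere. They therefore converge in $L^1$, and Gronwall's inequality gives the first assertion.

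For $\eps=0$, the function $u=y+G_0p$ solves \eqref{outer} componentwise away from the $r_j$. Since $|p(r)-p(r_j)|\le C|r-r_j|\ell(r)$, we have $[u]_j=[y]_j+[G_0]_j\,p(r_j)$. Thus the continuity of $(y,p)$ at $r_j$ is equivalent to the continuity of the fluxes, the continuity of the harmonics that are regular at $r_j$, and \eqref{jump}. At the regular singular point $r=0$, finite energy is equivalent to boundedness. This proves the second assertion.
\end{proof}

\section{Spectral limit in the gap}
\label{sec:limit}

\subsection{Uniform bounds}

\begin{prop}\label{prop:inverse}
Let $g$ range over a compact subset of $\{|g|<\gamma\}$, and let $\eps$ be small. If $\det U_\eps(g)=0$, then $T^\circ(g)$ has a nontrivial kernel. Otherwise it is invertible, and
\[
\|T^\circ(g)^{-1}\|\le C|\log\eps|\,\bigl(1+|U_\eps(g)^{-1}|\bigr).
\]
The blocks of $T^\circ(g)$ other than the resonant one are invertible in both cases.
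\end{prop}

\begin{proof}
The block on $\Wcal$ is uniformly coercive by \eqref{norms}. On the nonresonant harmonics, $\|\cdot\|_\eps$ is uniformly equivalent to $\|\cdot\|_X$, and the dependence on $g$ is a perturbation of norm $O(\eps)$. At $g=0$, the blocks with large $|m|$ are uniformly coercive, since $D_m\ge m^2/C$ and $|(k_m^2)'|\le Cm^2$. Each of the finitely many others is a compact perturbation of a coercive form. It is injective by (H2), and hence invertible.

The kernel of the resonant block is isomorphic to $\ker U_\eps(g)$. Suppose that $U_\eps(g)$ is invertible, and let $f$ be a functional of norm $1$. By solving the Dirichlet problem on $(0,\delta)$ and subtracting the solution, we reduce to a functional of norm at most $C$ that annihilates the functions supported in $[0,\delta]$. Such a functional depends only on the restriction to $(\delta,1)$. Since a function on $(\delta,1)$ extends to $(0,1)$ with a comparable norm, the Riesz theorem gives
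\[
f(\tilde u)=\int_\delta^1\bigl(\langle f_1,\tilde u'\rangle+\langle f_0,\tilde u\rangle\bigr)dr,\qquad \|W^{-1/2}f_1\|_{L^2}+\|f_0\|_{L^2}\le C .
\]

We solve $u'=\bP_\eps^{-1}(p+f_1)$ and $p'=\bV_\eps u-f_0$ on $[\delta,1]$ with $u(\delta)=p(\delta)=0$, and extend $u$ by zero to $(0,\delta)$. Then $u$ satisfies the required weak equation, although $u(1)$ need not vanish. The pair $(y,p)$ with $y=u-G_\eps p$ satisfies \eqref{regularized} with the source terms $\bP_\eps^{-1}f_1+G_\eps f_0$ and $-f_0$. By \eqref{layer_bounds} and
\begin{equation}\label{log}
\|W^{-1/2}\|_{L^2}\le C|\log\eps|^{1/2},
\end{equation}
the $L^1$ norms of these sources are at most $C|\log\eps|^{1/2}$. By Gronwall's inequality, the same bound holds for $|y|+|p|$, and hence for $|u(1)|$.

We now subtract the homogeneous solution whose value at $\delta$ is $U_\eps(g)^{-1}u(1)$. The result vanishes at $1$. Its $H^1$ norm on $\{r<\delta\}$ and $\sup_{[\delta,1]}(|y|+|p|)$ are bounded by $C|\log\eps|^{1/2}(1+|U_\eps(g)^{-1}|)$. On $[\delta,1]$, estimate \eqref{layer_bounds} gives
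\[
|u|\le|y|+C\ell|p|,\qquad |W^{1/2}u'|\le C|W^{-1/2}|\,|p|+C|W^{-1/2}f_1| .
\]
The asserted bound follows from \eqref{log}.
\end{proof}

\begin{lemma}\label{lem:model}
The zeros of $\det U_0$ in $\{|g|<\gamma\}$ are the points of $Z$. Let $-\gamma<g_1<g_2<\gamma$ and $g_1,g_2\notin Z$. For small $\eps$, the spectrum of the pair $(\af^\circ,\mf^\circ)$ with $g\in[g_1,g_2]$ consists of exactly $\#(Z\cap[g_1,g_2])$ eigenvalues, counted with multiplicity.
\end{lemma}

\begin{proof}
The model is self-adjoint, so $\det U_\eps$ has only real zeros. By Propositions~\ref{prop:count} and \ref{prop:transfer}, the real zeros of $\det U_0$ form the finite set $Z$. Hurwitz's theorem then shows that $\det U_0$ has no other zeros, that the zeros of $\det U_\eps$ in $[g_1,g_2]$ accumulate only at $Z$, and that each $g_*\in Z$ attracts at least one of them. By Proposition~\ref{prop:inverse}, it remains to show that $g_*$ attracts at most one eigenvalue, counted with multiplicity.

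Otherwise, along a sequence $\eps\to0$, there are real $\mf_0$-orthogonal eigenfunctions $u,\tilde u$ with $|u(\delta)|=|\tilde u(\delta)|=1$, whose rescaled eigenvalues tend to $g_*$. Since $\ker U_0(g_*)$ is one-dimensional, we may pass to a subsequence and change signs so that $(y,p)$ and $(\tilde y,\tilde p)$ converge uniformly to the same nonzero solution of the limit problem.

In $\mf_0(u,\tilde u)$, all contributions remain bounded, except those of the derivatives of the harmonics $m_{j-1},m_j$ on $I_j$. There we use $u'=\bP_\eps^{-1}p$ and \eqref{P_inverse}, and substitute $r=r_j+\eps t$. Dominated convergence gives
\[
0=\eps\,\mf_0(u,\tilde u)\longrightarrow\sum_jr_j\rho(r_j)\int_\RR|\Pi_j(t)^{-1}\mathbf p_j|^2dt .
\]
The limit is positive because $\mathbf p_1\ne0$, which is a contradiction.
\end{proof}

\subsection{Spectral limit}

We rescale the force operator as
\[
\Gcal_\eps=\frac1\eps\Bigl(\frac{\Lcal_\eps}{\eps^2\lambda_0}-\operatorname{Id}\Bigr),
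\]
so that a point $g$ of its spectrum corresponds to $\omega^2=\eps^2\lambda_0(1+\eps g)$.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}, and let $\gamma$ and $Z$ be given by \eqref{constants} and \eqref{dispersion}.
\begin{itemize}
\item[\textup{(i)}] Let $-\gamma<g_1<g_2<\gamma$ and $g_1,g_2\notin Z$. For small $\eps$, the spectrum of $\Gcal_\eps$ in $[g_1,g_2]$ consists of exactly $\#(Z\cap[g_1,g_2])$ isolated simple eigenvalues. As $\eps\downarrow0$, they converge to the distinct points of $Z\cap[g_1,g_2]$.
\item[\textup{(ii)}] For every real $g$ with $|g|\ge\gamma$, we have $\operatorname{dist}(g,\sigma_{\mathrm{ess}}(\Gcal_\eps))\to0$ as $\eps\downarrow0$.
\end{itemize}
In particular, if $N\ge2$, or if $N=1$ and $\vartheta\ne0$, then for all small $\eps$ the operator $\Lcal_\eps$ has a simple positive eigenvalue in a gap of its essential spectrum. The edges of this gap are $\eps^2\lambda_0(1\pm\eps\gamma+o(\eps))$.
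\end{theorem}

\begin{proof}
Let $\mathcal C$ be the circle with diameter $[g_1,g_2]$. By Lemma~\ref{lem:model} and Propositions~\ref{prop:transfer} and \ref{prop:inverse}, we have $\|T^\circ(g)^{-1}\|\le C|\log\eps|$ on $\mathcal C$. For $0\le s\le1$, set
\[
T^s=(1-s)T^\circ+sT,\qquad M^s=(1-s)M^\circ+sM .
\]
Since $\eps^{1/2}|\log\eps|\to0$, Proposition~\ref{prop:approx} shows that $T^s(g)$ is invertible for small $\eps$, with
\begin{equation}\label{true_inverse}
\|T^s(g)^{-1}\|\le C|\log\eps|,\qquad g\in\mathcal C,\ 0\le s\le1 .
\end{equation}
The operators $T^s(g)^{-1}M^s$ satisfy the resolvent identity in $\lambda=\lambda_0(1+\eps g)$ near $\mathcal C$. Hence
\[
E^s=-\frac{\eps\lambda_0}{2\pi i}\oint_{\mathcal C}T^s(g)^{-1}M^s\,dg
\]
is a projection in $\Vcal$. It depends continuously on $s$ in norm, so its rank is constant (see \cite[I.\S4.6]{Kato}). For $s=0$ and $s=1$, it is the restriction to $\Vcal$ of the spectral projection for $[g_1,g_2]$ of the model and of $\Gcal_\eps$, respectively. The ranges of these spectral projections lie in $\Vcal$. By Lemma~\ref{lem:model}, the spectral projection of $\Gcal_\eps$ therefore has rank $\#(Z\cap[g_1,g_2])$. Applying this also to small disjoint intervals around the points of $Z$, we obtain (i).

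For (ii), it suffices to consider $|g|>\gamma$. Choose $j$ with $\gamma_j=\gamma$. By \eqref{det}, $\det\Pi_j(t)$ changes sign. Hence, for small $\eps$, there are $r_*=r_j+O(\eps)$ and a unit vector $e$ in the block of $m_{j-1},m_j$ with $\bP_\eps(r_*)e=0$. Fix a nonzero $\chi\in C_c^\infty(\RR)$, and let $v_l\in dX$ have the resonant harmonics
\[
u(r)=l^{-1/2}\chi\bigl(l(r-r_*)\bigr)e,\qquad l=1,2,\dots,
\]
and no others. For fixed $\eps$ and $l\to\infty$, we have $v_l\rightharpoonup0$ in $\Vcal$. Moreover, $T^\circ(g)v_l\to0$ in norm, since $\bP_\eps u'$ and $u$ tend to $0$ in $L^2$. For large $l$, we also have $\mf_\eps[v_l]\ge1/C$ and $\|v_l\|_\eps\le C\eps^{1/2}$. Proposition~\ref{prop:approx} then gives $\|T(g)v_l\|\le C\eps$.

We correct $v_l$ by means of the resolvent at a fixed point $g'\in(-\gamma,\gamma)\setminus Z$. Let $v_l^\sharp=T(g')^{-1}T(g)v_l$. By \eqref{true_inverse} and \eqref{norms},
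\[
\|v_l^\sharp\|_\eps\le C\eps|\log\eps|,\qquad \mf_\eps[v_l^\sharp]^{1/2}\le C\eps^{1/2}|\log\eps| .
\]
Furthermore,
\[
T(g)(v_l-v_l^\sharp)=\bigl(T(g')-T(g)\bigr)v_l^\sharp=\eps\lambda_0(g-g')Mv_l^\sharp .
\]
Thus $v_l-v_l^\sharp$ lies in the domain of $\Gcal_\eps$, and $(\Gcal_\eps-g)(v_l-v_l^\sharp)=(g-g')v_l^\sharp$. This sequence tends weakly to $0$, and its $\mf_\eps$-norm is at least $1/C$. By Weyl's criterion, $\operatorname{dist}(g,\sigma_{\mathrm{ess}}(\Gcal_\eps))\le C\eps^{1/2}|\log\eps|$, which proves (ii).

The last assertion follows from (i), (ii), and Proposition~\ref{prop:count}.
\end{proof}

\section{Examples}
\label{sec:examples}

We now check the assumptions for a constant density and for a density that aligns the crossings of all harmonics.

\begin{theorem}\label{thm:examples}
Suppose that $q'>0$ on $(0,1]$.
\begin{itemize}
\item[\textup{(a)}] Let $\rho=1$ and $\frac34<nq(0)<\frac32<nq(1)<\frac94$. Then \textup{(H1)} and \textup{(H2)} hold with $\lambda_0=n^2/9$ and $N=1$, and $\vartheta\in(0,\pi)$. Hence, for small $\eps$, the operator $\Lcal_\eps$ has a simple eigenvalue
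\[
\omega^2=\frac{\eps^2n^2}{9}\bigl(1-\eps\gamma\cos\vartheta+o(\eps)\bigr)
\]
in a gap of its essential spectrum.
\item[\textup{(b)}] Let $\rho=q^{-2}$ and $nq(0)>\frac12$. Suppose that $nq(0),nq(1)\notin\ZZ+\frac12$, and that $N\ge2$ points of $\ZZ+\frac12$ lie between them. Then \textup{(H1)} and \textup{(H2)} hold with $\lambda_0=1/4$. Hence, for small $\eps$, the operator $\Lcal_\eps$ has a simple eigenvalue in a gap of its essential spectrum.
\end{itemize}
\end{theorem}

\begin{proof}
Let $I$ be a component of $\{D_m\ne0\}$, and let $u$ be a real bounded solution of \eqref{outer} on $I$, with $u(1)=0$ if $1\in I$. Both $P_muu'$ and, for $m\ne0$, $D_mu^2$ vanish at the endpoints of $I$. For every constant $s$, with $s=0$ if $m=0$, integration by parts therefore gives
\begin{equation}\label{identity}
\int_I\Bigl(rD_m\Bigl(u'-\frac{su}{r}\Bigr)^2+\Bigl(\frac{(m^2-s^2)D_m}{r}+(k_m^2)'-sD_m'\Bigr)u^2\Bigr)dr=0 .
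\end{equation}

(a) We have $D_m=0$ exactly when $nq\in\{3m/2,3m/4\}$. This happens only at the radius $r_1$ with $nq(r_1)=3/2$, for $m=1,2$. Since $k_m'=mq'/q^2$, (H1) follows with $m_0=1$.

Here $D_m'=(k_m^2)'$. For $|m|\ge2$, identity \eqref{identity} with $s=1$ gives $u=0$, whatever the sign of $D_m$ on $I$. For $|m|\le1$, the choice $s=|m|$ shows that $u$ is a multiple of $r^{|m|}$. In this case the set $\{D_m>0\}$ is an interval containing $1$, so $u=0$ on it. This proves (H2).

On $(0,r_1)$, an outer solution for $m=1$ is a multiple of $r$, so its flux vanishes at $r_1$. Thus the first component of $\zeta_0$ is zero. An outer solution for $m=2$ with zero flux at $r_1$ is bounded, and so it vanishes on both sides of $r_1$ by the preceding paragraph. Thus the first component of $\zeta_1$ is not zero, and $\vartheta\ne0$.

(b) Now $D_m=q^{-2}((nq-m)^2-\frac14)$, which gives (H1). To prove (H2), let $D_m>0$ on $I$, so that $|k_m|>\iota/2$ there. Recall that $\iota'<0$ on $(0,1]$.

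If $m\ge0$ and $k_m>0$, then $1\in I$ and $(k_m^2)'\ge0$. The choice $s=0$ gives $u=0$.

If $m\ge0$ and $k_m<0$, then $m>nq+\frac12>1$. In this case, and also for $m\le-2$, we have $|m|\ge2$ and $mk_m<0$. Then $(k_m^2)'=2|mk_m|\iota'$, and
\[
(k_m^2)'-2D_m'=(\iota-2|mk_m|)\,\iota'>0\qquad(r>0).
\]
The choice $s=2$ gives $u=0$.

Finally, let $m=-1$, so that $I=[0,1]$, $k_{-1}>n$, and $\iota<2n$. We use \eqref{identity} with $s=0$ and integrate the term $(k_{-1}^2)'u^2$ by parts. Since $\int_0^1r(u'-u/r)^2dr=\int_0^1(ru'^2+u^2/r)\,dr$, we obtain
\[
0=\int_0^1\Bigl(rk_{-1}^2\Bigl(u'-\frac ur\Bigr)^2-\frac{\iota^2}{4}\Bigl(ru'^2+\frac{u^2}{r}\Bigr)\Bigr)dr
\ge\int_0^1\Bigl(n^2-\frac{\iota^2}{4}\Bigr)\Bigl(ru'^2+\frac{u^2}{r}\Bigr)dr .
\]
Hence $u=0$. In both parts, the conclusion now follows from Theorem~\ref{thm:main}.
\end{proof}

Part (a) covers $n=1$ and $q=1+r^2$. If $q(0)$ and $q(1)$ are irrational, then part (b) applies to every sufficiently large $n$, with a bound on $\eps$ that depends on $n$.

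\appendix

\section{Proof of Lemma~\ref{lem:flux}}
\label{app:flux}

\subsection{The Grad--Shafranov equation}

We write $z=(x,y)$ and denote its polar angle by $\eta$. Consider $L=\Delta-J'(\psi_0)$ as a map from the space of $C^{k+2,1/2}(\overline\DD)$ functions that vanish at $0$ and are constant on $\partial\DD$ to $C^{k,1/2}(\overline\DD)$. Since $\Delta$ is an isomorphism between these spaces, $L$ is Fredholm of index zero.

A radial element of the kernel is regular and vanishes at $0$, so it is zero. For the other Fourier components, we use $L\partial_x\psi_0=0$ and $\psi_0'>0$ on $(0,1]$. They give
\begin{equation}\label{ground_state}
L\bigl(\psi_0'f e^{il\eta}\bigr)=\Bigl(\frac{(r\psi_0'^2f')'}{r\psi_0'}-\frac{l^2-1}{r^2}\psi_0'f\Bigr)e^{il\eta},\qquad r=|z| .
\end{equation}
Suppose that this vanishes, with $l\ne0$ and $f(1)=0$. Multiplying by $r\psi_0'\overline fe^{-il\eta}$ and integrating in $r$ gives $f'=0$, and hence $f=0$. Thus $L$ is invertible.

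The implicit function theorem and elliptic regularity give the smooth family $\psi_\eps$. By uniqueness, $\psi_{-\eps}(-z)=\psi_\eps(z)$. The derivative $\psi_1=\partial_\eps\psi_\eps|_{\eps=0}$ satisfies $L\psi_1=\psi_0'\cos\eta$. By \eqref{ground_state} and the definition of $S$,
\begin{equation}\label{psi_one}
\psi_1=S(|z|)\,\psi_0'(|z|)\cos\eta .
\end{equation}

\subsection{The coordinates}

For small $|\eps|$, the function $\psi_\eps$ has a single critical point $z_\eps$, which is a nondegenerate minimum. Let $\widehat\psi_\eps$ be the increasing affine function of $\psi_\eps$ whose range is $[0,\psi_0(1)]$, and define $r\in[0,1]$ by $\psi_0(r)=\widehat\psi_\eps$. Since $\psi_0$ is a smooth function of $r^2$ with positive derivative, $r^2$ is smooth in $(\eps,z)$. Taylor's formula gives
\[
r^2=\langle H_\eps(z)(z-z_\eps),z-z_\eps\rangle
\]
with a smooth symmetric matrix $H_\eps$, where $H_0$ is the identity. The map $z\mapsto H_\eps(z)^{1/2}(z-z_\eps)$ has modulus $r$, is $C^1$-close to the identity, and preserves $\partial\DD$. It is therefore a diffeomorphism of $\overline\DD$.

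In the new variable $z'=re^{i\eta'}$, write $h^{-1}dx\,dy=b\,r\,dr\,d\eta'$. Let $\beta_\eps(r)$ be the angular mean of the smooth function $b$, and set
\[
\theta=\eta'+\frac1{2\pi}\int_0^{2\pi}t\Bigl(\frac{b(e^{it}z')}{\beta_\eps(r)}-1\Bigr)dt .
\]
The integral is smooth on $\overline\DD$ and vanishes at $\eps=0$, and $\partial\theta/\partial\eta'=b/\beta_\eps$. Hence $z'\mapsto re^{i\theta}$ is a diffeomorphism, and $h^{-1}dx\,dy=\beta_\eps r\,dr\,d\theta$. By \eqref{field}, the contraction of $h^{-1}dx\wedge dy$ with $Y$ is $-d\psi_\eps/F$. It follows that $Y=\iota_\eps\partial_\theta$ with $\iota_\eps=\psi_\eps'(r)/(r\beta_\eps F)$.

The whole construction commutes with $(\eps,z)\mapsto(-\eps,-z)$, so the radial functions are even in $\eps$. In particular, $\psi_\eps=\psi_0(r)+O(\eps^2)$. Comparing this with \eqref{psi_one}, we obtain
\[
r=|z|+\eps S(|z|)\cos\eta+O(\eps^2)
\]
in $C^1$ on compact sets that avoid the origin. Since $\theta=\eta+O(\eps)$ on such sets, \eqref{metric} follows.

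\end{document}
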